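# Exact infrared line shape of the Tkachenko polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-wavelength spectral function of an impurity coupled to the Tkachenko modes of a vortex lattice, for every coupling strength and mass ratio. We prove that the mass diverges logarithmically and that the zero-momentum edge is a power law times one logarithm, with an exponent fixed by the bare coupling. At small momentum $k$, the rescaled spectral function converges to an explicit non-Lorentzian line. Its relative width vanishes as $\pi/[2\ln(1/k)]$, independently of the coupling. The proofs use correlation inequalities and require no small interaction.

---

An impurity in a quantum medium is usually dressed into a polaron, a quasiparticle with finite mass and spectral weight [1]. If the medium has enough soft excitations, the dressing can instead remove the quasiparticle pole, as in the orthogonality catastrophe [2]. For a mobile impurity the outcome is hard to predict, because recoil correlates all the excitations that it emits.

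Vortex lattices pose this question sharply, since their Tkachenko modes disperse quadratically [3]. Caracanhas, Bagnato and Pereira [4] derived the corresponding polaron model and showed that its interaction is marginal. In perturbation theory they found a Lorentzian peak whose relative width grows as the momentum decreases. They left the infrared line shape open.

The closest later work is that of Caracanhas and Pereira [5]. Their one-loop flow ends at infinite impurity mass and at an enhanced but finite coupling $\lambda^*$. They predicted a logarithmically divergent mass and a power-law edge governed by $(M\lambda^*)^2/\pi$, where $M$ is the mass of the mode. They treated the rounding of this edge perturbatively, omitting connected diagrams involving the boson cloud. Both analyses assume weak coupling.

In this Letter we solve the infrared limit at arbitrary coupling. We prove the mass divergence predicted in Ref. [5], but find that the coupling is not renormalized and that the edge carries an extra logarithm. Our main result is the limiting line shape of the moving polaron, resolved on the scale of its width.

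Consider the model of Ref. [4] at total momentum $\mathbf k$, with $\hbar=1$ and an exponential cutoff $\Lambda$:

$$
H(\mathbf k)=\frac{(\mathbf k-\mathbf P_f)^2}{2m}+\int d^2q\,\omega_q a^\dagger_{\mathbf q}a_{\mathbf q}
+\lambda\int\frac{d^2q}{2\pi}\,q\,e^{-\omega_q/2\Lambda}(a_{\mathbf q}+a^\dagger_{\mathbf q}).
\tag{1}
$$

Here $\omega_q=q^2/2M$ and $\mathbf P_f$ is the boson momentum. The impurity mass $m>0$ and the coupling

$$
\alpha=M^2\lambda^2/\pi>0
\tag{2}
$$

are arbitrary. We use units $M=\Lambda=1$ unless these symbols are shown.

The zero-temperature spectral function is defined by the propagator at imaginary time $T$,

$$
G_k(T)=\langle0|e^{-TH(\mathbf k)}|0\rangle
=e^{-E_0T}\int d\epsilon\,e^{-\epsilon T}A(k,\epsilon),
\tag{3}
$$

where $E_0$ is the threshold at $k=0$.

Our first result concerns the mass. For any fixed $B$, uniformly in $k^2T\le B\ln^2T$ as $T\to\infty$,

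$$
\ln\frac{G_k(T)}{G_0(T)}=-\frac{k^2T}{4\alpha\ln T}\left[1+O\big((\ln T)^{-1/5}\big)\right].
\tag{4}
$$

Thus the mass at time scale $T$ is asymptotically $2\alpha M\ln\Lambda T$, whatever the bare mass.

The second result gives the edge. There is a constant $0<c_0<\infty$, depending on $\alpha$ and $m$, such that

$$
G_0(T)\sim c_0\,e^{-E_0T}\,\frac{\ln T}{T^{\alpha}},
\qquad
\int_0^\epsilon d\epsilon'A(0,\epsilon')\sim\frac{c_0\,\epsilon^\alpha\ln(1/\epsilon)}{\Gamma(1+\alpha)}.
\tag{5}
$$

The symbol $\sim$ means that the ratio tends to one, as $T\to\infty$ or $\epsilon\to0$.

To state the main result, define

$$
m_k=2\alpha M\ln\frac{M\Lambda}{k^2},\qquad v_k=\frac{k}{m_k},\qquad \nu_k=\frac12Mv_k^2 .
\tag{6}
$$

There are energies $\varepsilon_k\sim k^2/2m_k$ such that, as $k\to0$,

$$
\frac{A(k,\varepsilon_k+\nu_kx)}{c_0\,\nu_k^{\alpha-1}\ln(1/\nu_k)}\longrightarrow f_\alpha(x).
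\tag{7}
$$

The convergence holds after integration against any continuous function of $x$ with compact support. The limit is the smooth function determined, for $s>0$, by

$$
\int_{-\infty}^{\infty}dx\,e^{-sx}f_\alpha(x)=s^{-\alpha}e^{\Phi(s)},
\qquad
\Phi(s)=2\alpha s\ln s+\alpha\sum_{n\ge2}\frac{(n+1)\,s^n}{n(n-1)\,n!}.
\tag{8}
$$

Equations (4), (5) and (7) are proved in the Supplemental Material.

The line is strongly asymmetric. Its integrated weight grows as $x^\alpha/\Gamma(1+\alpha)$ for $x\to+\infty$. For $x\to-\infty$ the integrated weight falls faster than any exponential, since Eq. (8) is finite for all $s>0$. It is therefore neither a Lorentzian nor a power law broadened by one.

The Fourier transform of $f_\alpha$ decays as $\exp[-2\pi\alpha|t|(1+o(1))]$. The limiting line thus has the damping rate $\gamma_k=2\pi\alpha\nu_k$, and

$$
\frac{\gamma_k}{\varepsilon_k}\sim\frac{\pi}{\ln(M\Lambda/k^2)}.
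\tag{9}
$$

Both the coupling and the bare mass drop out. The growth of the relative width found in Ref. [4] therefore cannot persist to $k\to0$.

These results have a simple interpretation. Equation (8) is the Bloch–Nordsieck spectrum [6] of a source moving at constant velocity $v_k$. The source radiates bosons of momentum of order $Mv_k\ll k$, which barely change its velocity. Correspondingly, $\gamma_k$ equals the golden-rule rate $\lambda^2\mu^3v^2$ with $v=v_k$ and with the reduced mass $\mu$ replaced by $M$. (Direct evaluation of the second-order diagram gives this rate, which is twice the value printed in Refs. [4,5].)

The difficulty is to justify this picture. At times of order $1/\nu_k$, the exponent in Eq. (4) diverges logarithmically, and we need its dependence on $T$ up to a vanishing error.

We use Feynman's path integral [1], which has yielded rigorous results on polaron masses [7] and infrared singularities [8]. Here the retarded attraction has a positive Fourier transform. This gives a convexity inequality of the type found by Regev and Stephens-Davidowitz for lattice Gaussians [9], which we derive by Ginibre's duplication method [10]. The complex shift of McBryan and Spencer [11] gives bounds in the opposite direction. At long times the two bounds meet. They then determine the emission of slow bosons, while a gap estimate shows that fast bosons only set the position and normalization of the line.

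Our statements concern the continuum model (1), which neglects the decay of the Tkachenko modes. Effective field theory predicts a decay rate of order $\omega_q^3$ [12], which supports this approximation, although an earlier calculation gave a rate linear in $\omega_q$ [13]. The asymptotic regime also requires $m_k\gg m,M$. At weak coupling this means exponentially small momenta, so a finite lattice may display only the perturbative behavior of Ref. [4].

In conclusion, the infrared spectrum of the Tkachenko polaron is governed by the single bare parameter $\alpha$. At every coupling the impurity becomes logarithmically heavy, and its spectral function approaches the line (8) with the universal relative width (9).

# Supplemental Material

## I. Path integral and correlation inequalities

We set $M=\Lambda=1$ and $l_T=\ln(T+e)$. Positive constants $c,C$ may depend on $\alpha$, $m$ and bounds fixed in the context.

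A *line* $\sigma=(s,t,\mathbf q)$ is a boson emitted at time $s$ and absorbed at $t>s$. It has length $L=t-s$ and *crosses* every time in $(s,t)$. Put $g_\sigma=\mathbf q\,1_{[s,t]}$ and $\omega=q^2/2$, and let $\vartheta$ be the angle of $\mathbf q$. Lines carry the measure

$$
dz=\alpha\,\omega e^{-\omega(L+1)}d\omega\frac{d\vartheta}{2\pi}\,ds\,dt
=\frac{\alpha\,ds\,dt}{(L+1)^2}\,\varpi(d\mathbf p).
\tag{S1}
$$

Here $\mathbf p=\mathbf q\sqrt{L+1}$, and $\varpi(d\mathbf p)=p^2e^{-p^2/2}d^2p/4\pi$ is a probability measure satisfying

$$
\int\varpi(d\mathbf p)\,e^{i\mathbf p\cdot\mathbf y}=(1-y^2/2)e^{-y^2/2}.
\tag{S2}
$$

Let $\mathbf X$ be planar Brownian motion with variance $1/m$ per component and unit time. For vector-valued step functions, write $X(h)=\int h\cdot d\mathbf X$ and $(h,g)=\int h\cdot g\,d\tau$.

A *weight* is a function $0\le w(s,t,q)\le2$ supported on lines in a bounded time interval. Define

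$$
\mathcal G_w(h)=\mathbb E\,e^{iX(h)+\int w\cos X(g_\sigma)dz}
=\sum_{n\ge0}\frac1{n!}\int e^{-\|h-\sum_ig_{\sigma_i}\|^2/2m}\prod_{i=1}^nw(\sigma_i)\,dz_i .
\tag{S3}
$$

The last expression is the convergent Dyson series with time-dependent total momentum $h$. It equals $G_k(T)$ when $h=\mathbf k1_{[0,T]}$ and $w$ is the indicator of lines in $[0,T]$. It is positive and increases with $w$.

Let $\langle\cdot\rangle_w$ be the normalized path measure at $h=0$. Set

$$
\varphi_w(h)=\langle\cos X(h)\rangle_w=\frac{\mathcal G_w(h)}{\mathcal G_w(0)},
\qquad V_w(h)=\langle X(h)^2\rangle_w .
$$

Differentiation, with $dz$ as reference measure, gives

$$
\frac{\delta\ln\mathcal G_w(h)}{\delta w(\sigma)}=\frac{\varphi_w(h+g_\sigma)+\varphi_w(h-g_\sigma)}{2\varphi_w(h)}.
\tag{S4}
$$

### Convexity

Take independent copies $X,X'$ and put $X_\pm=(X\pm X')/2$. These are again independent and identically distributed. The bilinear form

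$$
(F,F')\mapsto\mathbb E\left[F(X_+)F'(X_-)\,e^{2\int w\cos X_+(g_\sigma)\cos X_-(g_\sigma)dz}\right]
$$

is positive semidefinite, as one sees by expanding the exponential. On $F=\cos X(a)$ and $F'=\cos X(b)$ it equals $\mathcal G_w(\frac{a+b}2)\mathcal G_w(\frac{a-b}2)$. The Cauchy–Schwarz inequality with $a,b=h\pm g$ yields

$$
\varphi_w(h+g)\varphi_w(h-g)\ge\varphi_w(h)^2\varphi_w(g)^2 .
\tag{S5}
$$

Expanding at small $g$ shows that $V_w/2+\ln\varphi_w$ is convex. It is even and vanishes at zero, so it is nonnegative. Its second derivative at $g$ in the direction $h$, together with $\varphi_w\le1$, gives

$$
-\langle X(h)^2;\cos X(g)\rangle_w\ge\langle X(h)\sin X(g)\rangle_w^2,
\tag{S6}
$$

where the semicolon denotes a covariance.

Equations (S4) and (S5) also show that $\varphi_w$ increases with $w$. Hence $V_w$ decreases with $w$, and $V_w(h)\le\|h\|^2/m$.

Let $V(T)=TD(T)$ be the variance of one component of $\mathbf X_T-\mathbf X_0$ in the full model on $[0,T]$. Suppose $w\ge1$ on all lines contained in any one of the disjoint intervals $J_i$. Deleting the other lines makes these intervals independent, so

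$$
V_w\Big(\sum_i\mathbf p_i1_{J_i}\Big)\le\sum_ip_i^2\,V(|J_i|).
\tag{S7}
$$

### Complex shift

Shift $d\mathbf X\to d\mathbf X+iu\,d\tau$ in Eq. (S3), which is valid term by term. Taking absolute values gives

$$
\ln\varphi_w(h)\le-(h,u)+\frac m2\|u\|^2+\int w\,[\cosh(g_\sigma,u)-1]\,dz .
$$

Take $h=\mathbf k1_J$ and $u=\mathbf v1_J$, with $|J|=T$. Assume that $w\le1$ on the lines meeting $J$, except possibly on those crossing one of three fixed times.

The overlap $o$ of a line with $J$ satisfies $\int o^n ds\le\min(L,T)^{n-1}LT$. The quadratic term of the hyperbolic cosine therefore contributes, at $w=1$, at most

$$
\alpha v^2T\int_0^\infty\frac{L\min(L,T)}{(L+1)^3}\,dL\le\alpha v^2T(l_T+1).
$$

Since $qvo\le\omega L/2+v^2T$, the higher terms contribute at most $Cv^4T^2e^{v^2T}$. The exceptional lines add at most $Cv^2Te^{v^2T}$. Choosing $\mathbf v=\mathbf k/(2\alpha l_T)$, we obtain

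$$
\ln\varphi_w(\mathbf k1_J)\le-\frac{k^2T}{4\alpha l_T}+C\frac{k^2T}{l_T^2}
\qquad(k^2T\le Bl_T^2).
\tag{S8}
$$

## II. Effective mass

Put $x_j=1/D(2^j)$. By Eq. (S7), this sequence is nondecreasing. The bound $V(T)\le T/m$ and the small-$k$ limit of Eq. (S8) give $m\le x_j\le C(j+1)$. We now find its growth rate.

### Doubling the time interval

Let $T=2^j$ with $j$ large. On $[-T,T]$, give weight $\theta\in[0,1]$ to lines crossing zero and weight one to the others. Put $h=\mathbf e_11_{[-T,T]}$ and $Y=X(h)$. As $\theta$ increases, $\langle Y^2\rangle$ decreases from $2V(T)$ to $V(2T)$.

Divide the interval into blocks of length $T'=2^{j-n_j}$, where $n_j=\lceil3\log_2j\rceil$. Define

$$
D'=D(T')\ge c/j,\qquad \eta_j=1-D(2T)/D' .
$$

By Eq. (S7), the quadratic form $Q=D'\|\cdot\|^2-V_w$ is nonnegative on functions constant on blocks. Moreover, $Q(h)\le2TD'\eta_j$.

Apply Cauchy–Schwarz for $Q$ to $h$ and the block average of $\mathbf e_11_{[s,t]}$. The remainder after averaging has variance at most $2T'/m\le CTD'/j^2$. It follows that

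$$
\left|\langle Y(\mathbf X_t-\mathbf X_s)_1\rangle-D'L\right|\le CTD'\big(\sqrt{\eta_j}+j^{-1}\big),
\qquad
\langle|\mathbf X_t-\mathbf X_s|^2\rangle\le CTD'.
\tag{S9}
$$

For $0<a\le1$, introduce

$$
\mathbf y=\frac{a(\mathbf X_t-\mathbf X_s)}{\sqrt{L+1}},\quad
U(y)=1-(1-y^2/2)e^{-y^2/2},\quad
b_a=\langle Y^2;U(y)\rangle,\quad \rho^2=\langle y^2\rangle .
$$

Differentiating $\langle Y^2\rangle$ in $\theta$ and using Eq. (S2) gives

$$
2T\left(\frac1{x_j}-\frac1{x_{j+1}}\right)=\alpha\int_0^1d\theta\int_{-T}^0ds\int_0^Tdt\,\frac{b_1}{(L+1)^2}.
\tag{S10}
$$

By Eq. (S6), $b_a\ge\int\varpi(d\mathbf p)\langle Y\sin\mathbf p\cdot\mathbf y\rangle^2$. Also $b_1\ge a^4b_a$, because the law of $a\mathbf p$ is bounded by $a^{-4}\varpi$ and the left side of Eq. (S6) is nonnegative.

Since $c\min(y^2,1)\le U\le y^2$, we have

$$
|\sin\mathbf p\cdot\mathbf y-\mathbf p\cdot\mathbf y|\le C(1+p^2)\,y\sqrt U,
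\qquad
\langle Y^2U\rangle\le b_a+\rho^2\langle Y^2\rangle .
$$

Cauchy–Schwarz and the triangle inequality in $L^2(\varpi)$ now yield

$$
\sqrt2\,|\langle Yy_1\rangle|\le(1+C\rho)\sqrt{b_a}+C\rho^2\langle Y^2\rangle^{1/2}.
\tag{S11}
$$

### Growth of the mass

Suppose that $x_j$ were bounded. Then $\eta_j\to0$ and $D'$ would stay bounded below. For $L\ge T$, Eq. (S9) would give $|\langle Yy_1\rangle|\ge ca\sqrt T$ and $\rho\le Ca$. A small fixed $a$ in Eq. (S11) then gives $b_1\ge cT$. By Eq. (S10), $1/x_j$ would decrease by a fixed amount at every step, which is impossible. Hence $x_j\to\infty$.

Now take $a=1$ and put $\zeta_j=\sqrt{\eta_j}+\sqrt{D'}$. Equations (S9) and (S11) imply

$$
b_1\ge2D'^2L\left[1-C\zeta_j(T/L)^{3/2}\right].
$$

Because $b_1\ge0$, the error term in brackets may be replaced by its square root, which is integrable in Eq. (S10). Using $\iint ds\,dt/L=2T\ln2$ and $x_jx_{j+1}D'^2\ge1$, we find

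$$
x_{j+1}-x_j\ge2\alpha\ln2-C\sqrt{\zeta_j}.
\tag{S12}
$$

The errors are small on average, since

$$
\sum_{j\le N}\eta_j\le\sum_{j\le N}\ln\frac{x_{j+1}}{x_{j-n_j}}\le C\ln^2N .
$$

Hölder's inequality gives $\sum_{j\le N}\eta_j^{1/4}\le CN^{3/4}(\ln N)^{1/2}$. As $D'\to0$, summing Eq. (S12) first shows that $x_N\ge cN$. Then $D'\le C/j$, and a second summation gives $x_N\ge2\alpha N\ln2-CN^{4/5}$.

An interval of length $t\le L$ can be cut into equal dyadic pieces of length comparable to $L/l_L^3$ and one shorter remainder. Equation (S7) gives

$$
V(t)\le\frac{t}{2\alpha l_L}+CL\,l_L^{-6/5}\qquad(0\le t\le L).
\tag{S13}
$$

Together with $\ln\varphi_w\ge-V_w/2$ and Eq. (S8), this proves Eq. (4).

For later use, call a mode or line *hard* if $\omega>\omega_c$ and *soft* otherwise. If $\omega_cL\le l_L$, the soft lines inside one piece have total measure $O(l_L^{-4})$. Deleting them changes its variance by a factor $1+O(l_L^{-4})$. Under this condition, Eq. (S13) therefore also holds for the model with hard lines only, uniformly in $\omega_c$.

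## III. Threshold singularity

Let $\sigma$ cross a time $\tau$. Assume that $w\ge1$ on the lines inside $[s,\tau]$ and inside $[\tau,t]$, and that $w$ satisfies the hypothesis of Eq. (S8) on $[s,t]$. Then

$$
|\varphi_w(g_\sigma)-\bar\varphi_\sigma|\le C(1+q^2L)^2\,l_L^{-6/5},
\qquad
\bar\varphi_\sigma=1-\frac{q^2L}{4\alpha l_L}.
\tag{S14}
$$

The lower bound follows from $\cos x\ge1-x^2/2$ and Eqs. (S7) and (S13). The upper bound follows from Eq. (S8) if $q^2L\le l_L^2$, and from $\varphi_w\le1$ otherwise. When $\omega_cL\le l_L$, the condition $w\ge1$ is needed only on hard lines.

The error in Eq. (S14) is integrable over all lines crossing $\tau$, because

$$
\int_0^\infty \frac{dL}{(L+1)\,l_L^{6/5}}<\infty .
\tag{S15}
$$

Let $\Delta(T)=\ln[G_0(2T)/G_0(T)^2]$. With the interpolation of Sec. II, Eq. (S4) gives $\Delta(T)=\int_0^1d\theta\int\varphi_w(g_\sigma)dz$, where the lines lie in $[-T,T]$ and cross zero.

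For fixed $\theta$ and $\sigma$, the integrand increases with $T$ and hence converges. By dominated convergence, the contribution of $\varphi_w-\bar\varphi_\sigma$ has a finite limit. Therefore

$$
\begin{aligned}
\Delta(T)&=\int_{-T}^0ds\int_0^Tdt\left[\frac{\alpha}{(L+1)^2}-\frac{L}{(L+1)^3l_L}\right]+\text{const}+o(1)\\
&=\alpha\ln T-\ln\ln T+\text{const}+o(1).
\end{aligned}
$$

Since $T^{-1}\ln G_0(T)\to-E_0$, telescoping gives

$$
\ln G_0(T)+E_0T=-\sum_{j\ge0}2^{-j-1}\Delta(2^jT)=-\alpha\ln T+\ln\ln T+\ln c_0+o(1).
$$

This is the first relation in Eq. (5). The second follows from Karamata's theorem [14]: if a positive measure on $[0,\infty)$ has Laplace transform $\sim T^{-\alpha}\ell(T)$, with $\ell$ slowly varying, its mass in $[0,\epsilon]$ is $\sim\epsilon^\alpha\ell(1/\epsilon)/\Gamma(1+\alpha)$.

## IV. Gap of the hard modes

Let $H_c(\mathbf p)$ be Eq. (1) on the Fock space of hard modes, and write $H_c=H_c(0)$. Let $\mathcal H$ be the closed span of the vectors

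$$
\chi=e^{-t_1H_c(\mathbf p_1)}\cdots e^{-t_rH_c(\mathbf p_r)}|0\rangle,\qquad r\ge0 .
\tag{S16}
$$

This space is invariant under $e^{-tH_c}$. Let $E_c$ be the bottom of the spectrum on it.

We show that, for small $\omega_c$, $E_c$ is a simple eigenvalue on $\mathcal H$, and the rest of the spectrum there is at least $E_c+\kappa\omega_c$. The constant $\kappa>0$ does not depend on $\omega_c$.

### Short lines

Put $t_0=\beta/\omega_c$, where $\beta\ge1$ will be fixed below and $\omega_c\le e^{-\beta}$. In a time interval, mark $n$ *cuts* with spacing $t_0$, at distance at least $t_0$ from the ends.

Call a hard line *short* if $L<t_0$ and *long* otherwise. A short line crosses at most one cut and satisfies $\omega_cL\le l_L$. Let $\langle\cdot\rangle$ be the measure containing only the short lines.

Define $Y_j$ by

$$
\ln Y_j=\int[\bar\varphi_\sigma-\cos X(g_\sigma)]\,dz,
$$

with the integral over short lines crossing cut $j$. Multiplication by $Y_j^{\theta_j}$ changes the weight of these lines to $1-\theta_j$.

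For all such weights with $|\theta_j|\le1$, Eqs. (S14) and (S15) give $|\langle\ln Y_j\rangle_w|\le C_0$. Here $C_0$ is independent of $\beta$, $n$ and $\omega_c$. Integrating the logarithmic derivative yields

$$
\Big\langle\prod_jY_j^{\theta_j}\Big\rangle\le e^{C_0\sum_j|\theta_j|}.
\tag{S17}
$$

If the weight at cut $j$ is zero, the same argument gives $\langle Y_j^{-1}\rangle_w\le e^{C_0}$. Since $(\ln Y)_+\le\ln Y+Y^{-1}$, for $0<\eta<1$ the event $Y_j>1/\eta$ then has probability at most

$$
p_\eta=(C_0+e^{C_0})/\ln(1/\eta).
$$

Take $\eta$ small, put $\theta=\eta e^{-C_0}$, and use

$$
|1-\eta Y|\le\Big(\frac{\theta}{e\eta}\Big)^{\theta}Y^{-\theta}+\eta Y\,1_{\{Y>1/\eta\}} .
$$

This holds because the first term on the right bounds $e^{-\eta Y}$. Expand the product of these inequalities over any set $J$ of cuts.

Wherever the second term is chosen, the factor $Y_j$ removes all lines across that cut. The segments between such cuts become independent. The events at the first, third, fifth, and subsequent alternate cuts of this kind involve disjoint segments. We keep their indicators and drop the others.

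With Eq. (S17), this gives

$$
\Big\langle\prod_{j\in J}|1-\eta Y_j|\Big\rangle\le\left(e^{-\theta}+\eta e^{C_0}\sqrt{p_\eta}\right)^{|J|}\le r_0^{|J|},
\qquad \tfrac12\le r_0<1 .
\tag{S18}
$$

The last step holds for a sufficiently small fixed $\eta$, because $p_\eta\to0$. Neither $\eta$ nor $r_0$ depends on $\beta$.

### Long lines

Let $\bar W=\int\bar\varphi_\sigma dz$ over the short lines crossing one cut. Define the self-adjoint operator

$$
\mathcal T=e^{-t_0H_c/2}\left(1-\eta e^{\bar W}|0\rangle\langle0|\right)e^{-t_0H_c/2}.
$$

Take $\chi'=e^{-t_0H_c/2}\chi$ with $\chi$ as in Eq. (S16). Then $\langle\chi',\mathcal T^n\chi'\rangle$ is a path integral with $n$ cuts. Each vacuum projector deletes the lines crossing its cut.

Expand in the long lines. A cut crossed by a long line admits no projector. Every other cut contributes a factor $1-\eta Y_j$. A long line crosses at most $2L/t_0$ cuts, and the partition function of the short lines is at most $C_\chi e^{-nt_0E_c}$.

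Bounding phases and the cosines of long lines by one, and using Eq. (S18), we obtain

$$
|\langle\chi',\mathcal T^n\chi'\rangle|\le C_\chi\left(r_0\,e^{I(\beta)-t_0E_c}\right)^n,
\qquad
I(\beta)=\alpha\int_1^\infty\frac{dx}{x^2}\,4^x(1+\beta x)e^{-\beta x}.
$$

Fix $\beta$ so large that $r_1=r_0e^{I(\beta)}<1$. The vectors $\chi'$ span a dense subspace of $\mathcal H$, so the spectral theorem gives $\|\mathcal T\|\le r_1e^{-t_0E_c}$ there.

The operator $e^{-t_0H_c}$ differs from $\mathcal T$ by rank one. Its spectral subspace above $r_1e^{-t_0E_c}$ is therefore one-dimensional. This proves the claim with $\kappa=-\beta^{-1}\ln r_1$.

### Vacuum overlap

Let $\psi$ be the normalized ground state. Since $\varphi_w\le1$, each $\langle\chi,e^{-tH_c}\chi\rangle$ is bounded by a vacuum amplitude at time $t+\text{const}$. Hence $Z_c=|\langle0|\psi\rangle|^2$ cannot vanish. We choose $\langle0|\psi\rangle>0$.

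Put $P(t)=\langle0|e^{-t(H_c-E_c)}|0\rangle$, and let $N_c\le C\ln(1/\omega_c)$ be the measure of the hard lines crossing a given time. Equation (S4) gives $P(2t)\le P(t)^2e^{N_c}$. Letting $t\to\infty$ shows that $Z_c\ge e^{-N_c}$.

At $t=1/\omega_c$, the hard crossing lines longer than $t$ have measure $O(1)$. Applying Eq. (S14) to the others gives

$$
P(t)\ge P(2t)\ge \frac{c\,P(t)^2e^{N_c}}{\ln(1/\omega_c)} .
$$

Consequently,

$$
Z_c\ge\omega_c^{\,C},\qquad P(1/\omega_c)\le CZ_c\ln(1/\omega_c).
\tag{S19}
$$

## V. Line shape

Let $k\to0$, and set

$$
l=\ln(1/k^2),\qquad \nu=\nu_k,\qquad \omega_c=\nu l^6,\qquad\delta=l^{-1/10}.
$$

All estimates below are uniform for $\nu S$ and $\nu T$ in any fixed compact subset of $(0,\infty)$. We treat total momenta $\mathbf p=\mathbf k$ and $\mathbf p=0$ with the same $\omega_c$, and write $\mathbf v=\mathbf p/(2\alpha l)$.

### Emission of soft modes

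Let $I=[0,T]$ or $[-S,T]$, and put $h=\mathbf p1_I$. Let $w\le1$ equal one on all hard lines inside $I$. It may be nonzero on lines outside $I$.

Divide $I$ into equal blocks of length comparable to $1/(\omega_cl^2)$, and denote block averages by a bar. For $g$ supported in $I$, the hard versions of Eqs. (S7) and (S13) give

$$
V_w(g)\le N(g):=\frac{1+C\delta^2}{2\alpha l}\|g\|^2+\frac{1+l}{m}\|g-\bar g\|^2 .
$$

Here we used $(x+y)^2\le(1+l^{-1})x^2+(1+l)y^2$.

Thus $K=N/2+\ln\varphi_w$ is convex and satisfies $0\le K\le N/2$. Since $p^2|I|\le Cl^2$ and $\bar h=h$, Eq. (S8) gives $K(2h)\le C\delta^2l$.

For $0<a\le1$, convexity implies

$$
K(h\pm g)-K(h)\le aK(h\pm g/a)\le\frac a2K(2h)+\frac{N(g)}a .
$$

The two differences on the left have a nonnegative sum, so the same bound holds for their absolute values. Choosing $a=1/(\delta l)$ and expanding $N(h+g)$ gives

$$
\ln\frac{\varphi_w(h+g)}{\varphi_w(h)}=-\int\mathbf v\cdot g\,d\tau+O\big(\delta[1+lN(g)]\big).
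\tag{S20}
$$

We use this in two ways. First, setting $h$ to zero on an interval of length $O(l/\omega_c)$ corresponds to $\|g\|^2=O(l^{-3})$. It changes $\ln\mathcal G_w$ by $O(\delta)$.

Second, a soft line inside $I$ has $lN(g_\sigma)\le C(1+q^2L)$ and $|\mathbf q\cdot\mathbf v|L\le Cq\sqrt L$. Equations (S4) and (S20) therefore give

$$
\frac{\delta\ln\mathcal G_w(h)}{\delta w(\sigma)}=\cosh(\mathbf q\cdot\mathbf vL)+O(\delta\,e^{\omega L/2}).
\tag{S21}
$$

This remains true after the modification of $h$ just described, by applying Eq. (S20) to the sum of the two perturbations.

### Factorization of the hard modes

For a set $\Sigma$ of soft lines in $[0,T]$, let $\mathcal U_\Sigma$ be the imaginary-time evolution generated by $H_c(\mathbf p-\sum_{\sigma\in\Sigma}g_\sigma(\tau))$, with later times on the right. Define the norm-convergent series

$$
\xi_T=\sum_{n\ge0}\frac1{n!}\int_{\rm soft}dz_1\cdots dz_n\,\mathcal U_\Sigma|0\rangle\in\mathcal H .
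$$

Then $\langle0|\xi_T\rangle=G_p(T)$. The product $\langle\xi_S,\xi_T\rangle$ is the amplitude on $[-S,T]$ with only the soft lines crossing zero omitted.

We first prove that

$$
R(T):=\|\xi_T\|/\langle\psi,\xi_T\rangle\longrightarrow1 .
\tag{S22}
$$

Monotonicity of Eq. (S3) gives $\langle0|e^{-xH_c}\xi_T\rangle\ge\langle0|e^{-xH_c}|0\rangle G_p(T)$. Taking $x\to\infty$ yields $\langle\psi,\xi_T\rangle\ge\sqrt{Z_c}\,G_p(T)$. Also $\|\xi_T\|^2\le G_0(2T)$. Equations (4), (5) and (S19) thus give the initial bound $\ln R\le Cl$.

To improve it, let $d=n/\omega_c$ with $1\le n\le Cl$, and put $\xi_T'=e^{-dH_c}\xi_{T-d}$. Passing from $\xi_T$ to $\xi'_T$ deletes the soft lines starting in $[0,d]$ and sets the total momentum to zero there.

The deleted lines satisfy $\int e^{\omega L/2}dz\le2\alpha n$. Integrating Eq. (S21) therefore gives

$$
\langle\chi,\xi_T\rangle=e^{W+O(n\delta)}\langle\chi,\xi_T'\rangle,
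\qquad W=\int_{\rm deleted}\cosh(\mathbf q\cdot\mathbf vL)\,dz .
\tag{S23}
$$

This holds for $\chi=\xi_T$, for $\chi=\xi'_T$, and for $\chi=e^{-xH_c}|0\rangle$ uniformly in $x\ge0$. It therefore holds for $\chi=\psi$.

The number $W$ does not depend on $\chi$, so it cancels from $R$. The gap of Sec. IV now yields

$$
R(T)\le e^{Cn\delta}\left[1+e^{-\kappa n}R(T-d)\right].
$$

If $\ln R\le Cl^a$, choosing $n$ to be a large multiple of $l^a$ improves the bound to $C(1+l^{a-1/10})$. Since $d\ll T$, we can iterate. Ten steps give $R\le C$, and a last step with $n=l^{1/20}$ proves Eq. (S22).

Keep $n=l^{1/20}$. The gap and Eq. (S19) imply

$$
\langle0|\xi'_T\rangle=\sqrt{Z_c}\,\langle\psi,\xi'_T\rangle\left[1+O(\sqrt l\,e^{-\kappa n})\right].
$$

By Eq. (S23), it follows that $G_p(T)\sim\sqrt{Z_c}\langle\psi,\xi_T\rangle$. Together with Eq. (S22), this gives

$$
\langle\xi_S,\xi_T\rangle\sim G_p(S)G_p(T)/Z_c .
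$$

Finally we restore the soft lines crossing zero. They satisfy

$$
\int e^{\omega L/2}dz\le C\int_0^{S+T}L\min(\omega_c^2,L^{-2})\,dL\le C\ln l .
$$

Since $\delta\ln l\to0$, Eq. (S21) gives

$$
\ln\frac{G_p(S+T)}{G_p(S)G_p(T)}=-\ln Z_c+\int_{\rm soft,\ crossing}\cosh(\mathbf q\cdot\mathbf vL)\,dz+o(1).
\tag{S24}
$$

### Scaling limit

Put $u(s)=\ln[G_k(s/\nu)/G_0(s/\nu)]$, and subtract Eq. (S24) at $p=0$ from its value at $p=k$. The term $\ln Z_c$ cancels.

We may extend the remaining integral of $\cosh(\mathbf q\cdot\mathbf vL)-1$ to the hard crossing lines, which contribute only $O(\nu/\omega_c)$. By Eq. (S2), the momentum integral then equals

$$
\alpha(L+1)^{-2}[(1+y)e^y-1],\qquad y=\nu L^2/(L+1).
$$

Rescaling time and using dominated convergence, we obtain

$$
\begin{aligned}
u(s_1+s_2)-u(s_1)-u(s_2)&\longrightarrow\alpha\int_0^{s_1}da\int_0^{s_2}db\,\frac{(1+a+b)e^{a+b}-1}{(a+b)^2}\\
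&=\Phi(s_1+s_2)-\Phi(s_1)-\Phi(s_2).
\end{aligned}
\tag{S25}
$$

Define $\varepsilon_k=\nu[\Phi(1)-u(1)]$. Equation (4) shows that $\varepsilon_k\sim k^2/2m_k$.

The function $u(s)+s\varepsilon_k/\nu-\Phi(s)$ vanishes at $s=1$ and is asymptotically additive by Eq. (S25). It therefore tends to zero at every positive rational $s$. Combining this with Eq. (5) gives

$$
\frac{e^{(E_0+\varepsilon_k)s/\nu}\,G_k(s/\nu)}{c_0\,\nu^\alpha\ln(1/\nu)}\longrightarrow s^{-\alpha}e^{\Phi(s)} .
\tag{S26}
$$

The left side is log-convex in $s$, so convergence extends to every $s>0$.

Equation (S26) is the Laplace transform of Eq. (7). Multiply the measures in Eq. (7) by $e^{-x}$ and normalize them. Their moment generating functions then converge to a finite limit in a neighborhood of zero. By the continuity theorem [15], the measures converge weakly to a measure with that generating function. This proves Eqs. (7) and (8) as a statement about measures.

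It remains to verify the stated properties of the limit. The function $F(s)=\Phi(s)-\alpha\ln s$ satisfies

$$
F''(s)=\alpha\frac{(1+s)e^s}{s^2}=\alpha\int_{-1}^\infty(x+2)e^{-sx}dx .
$$

Hence, for $s>0$ and $|t|\to\infty$,

$$
\operatorname{Re}F(s+it)-F(s)=-\alpha\int_{-1}^\infty\frac{1-\cos tx}{x^2}(x+2)e^{-sx}dx\sim-2\pi\alpha|t| .
$$

Fourier inversion shows that the limit has a smooth density $f_\alpha$. Its integrated growth at large $x$ follows from Karamata's theorem and $\Phi(0)=0$.

On the imaginary axis, Eq. (8) gives

$$
\operatorname{Re}\Phi(it)=-\pi\alpha|t|+\alpha\int_0^{|t|}(|t|-x)\frac{\cos x-x\sin x-1}{x^2}\,dx\sim-2\pi\alpha|t| .
$$

The damping rate of the limiting line is therefore $\gamma_k=2\pi\alpha\nu_k$, which gives Eq. (9).

## References

[1] L. D. Landau, Phys. Z. Sowjetunion **3**, 664 (1933); R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[2] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

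[3] J. Sinova, C. B. Hanna, and A. H. MacDonald, Phys. Rev. Lett. **89**, 030403 (2002); G. Baym, Phys. Rev. Lett. **91**, 110402 (2003).

[4] M. A. Caracanhas, V. S. Bagnato, and R. G. Pereira, Phys. Rev. Lett. **111**, 115304 (2013), arXiv:1307.0144.

[5] M. A. Caracanhas and R. G. Pereira, Phys. Rev. A **91**, 013608 (2015), arXiv:1409.6279.

[6] F. Bloch and A. Nordsieck, Phys. Rev. **52**, 54 (1937).

[7] H. Spohn, Ann. Phys. (N.Y.) **175**, 278 (1987); V. Betz, T. Schmidt, and M. Sellke, arXiv:2312.02709 and arXiv:2511.09472; S. Polzer, arXiv:2607.05286.

[8] J. Lőrinczi, R. A. Minlos, and H. Spohn, arXiv:math-ph/0011043.

[9] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017); see also M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498, Appendix C.

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For monotonicity in Gaussian measures perturbed by cosines, see J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

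[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] Y.-H. Du, S. Moroz, D. X. Nguyen, and D. T. Son, arXiv:2212.08671.

[13] S. I. Matveenko and G. V. Shlyapnikov, Phys. Rev. A **83**, 033604 (2011).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.

[15] J. H. Curtiss, Ann. Math. Stat. **13**, 430 (1942).
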